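# Frequent hypercyclicity and shadowing for composition operators on $L^p$, without dissipativity or bounded distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aniello, Darji and Maiuriello showed that a dissipative composition operator of bounded distortion shares eight dynamical properties with an associated weighted shift. The known characterizations of frequent hypercyclicity and of shadowing depend on both hypotheses. We remove both. An arbitrary weighted composition operator on a separable $L^p$ space is frequently hypercyclic if and only if its unimodular eigenvectors span a dense subspace and its symbol has no absolutely continuous invariant probability. This is also equivalent to reiterative hypercyclicity, and to the existence of an ergodic measure with full support. In particular, chaos implies frequent hypercyclicity in the whole class, and the two are equivalent for all dissipative systems. We also characterize shadowing for all invertible systems by one pointwise inequality, and show that it is equivalent to generalized hyperbolicity.

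## 1. Introduction

Throughout, $(X,\mathcal B,\mu)$ is a nonzero $\sigma$-finite measure space, $1\le p<\infty$, and the scalars are real or complex. The map $f:X\to X$ is measurable and *nonsingular*: $\mu(A)=0$ implies $\mu(f^{-1}A)=0$. The function $w$ is measurable and scalar valued, and we assume that
$$T\varphi=w\cdot(\varphi\circ f)$$
is bounded on $L^p(\mu)$. When $w=1$ we write $T=T_f$. An *acip* is an $f$-invariant probability measure that is absolutely continuous with respect to $\mu$.

An operator $T$ is *frequently hypercyclic* if there is a vector $\varphi$ such that $\{n\ge0:T^n\varphi\in U\}$ has positive lower density for every nonempty open set $U$. Using upper density or upper Banach density instead defines *$\mathcal U$-frequent* and *reiterative* hypercyclicity. The operator is *chaotic* if it is hypercyclic and has dense periodic vectors.

An invertible $T$ has *shadowing with constant $K$* if for every bounded sequence $(z_n)_{n\in\mathbb Z}$ there is a sequence $(y_n)_{n\in\mathbb Z}$ with
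$$y_{n+1}=Ty_n+z_n,\qquad \sup_n\|y_n\|\le K\sup_n\|z_n\|.$$
It is *generalized hyperbolic* if the space is a direct sum $E_s\oplus E_u$ of closed subspaces such that $TE_s\subset E_s$, $T^{-1}E_u\subset E_u$, and both $T|_{E_s}$ and $T^{-1}|_{E_u}$ have spectral radius less than $1$.

### 1.1. Previous results

A bijective $f$ is *dissipative* if $X=\bigsqcup_{n\in\mathbb Z}f^nW$ for some $W\in\mathcal B$. Suppose that $0<\mu(W)<\infty$, and put $c_n=\mu(f^nW)/\mu(W)$. *Bounded distortion* means that $d(\mu\circ f^n)/d\mu$ is comparable to $c_n$ on $W$, uniformly in $n$. Let $B_W$ be the backward shift on $\ell^p(\mathbb Z)$ with weights $(c_{k-1}/c_k)^{1/p}$.

Theorem M of [DDM2] concerns invertible dissipative systems of bounded distortion. It states that $T_f$ has any one of the following properties if and only if $B_W$ does: Li–Yorke chaos, hypercyclicity, mixing, chaos, frequent hypercyclicity, expansivity, uniform expansivity, shadowing.

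Five of these properties have characterizations that need neither hypothesis. See [BDP] for hypercyclicity and mixing, [BeDP] for Li–Yorke chaos, and [Ma, BBP] for expansivity. To my knowledge, the best results on the other three are the following.

* **Chaos and frequent hypercyclicity, dissipative case.** For weighted shifts on $\ell^p$, these properties coincide with each other and with $\mathcal U$-frequent hypercyclicity (Bayart–Ruzsa [BR]), and also with reiterative hypercyclicity [BMPP]. Darji and Pires [DP] characterized chaos for dissipative $T_f$ by a summability condition, which implies frequent hypercyclicity. They proved the converse under bounded distortion. Weighted versions are in [BBP]. The question whether bounded distortion is essential is recorded in [BDM, §6].
* **Non-dissipative case.** Bayart and Matheron [BM] give sufficient conditions for frequent and $\mathcal U$-frequent hypercyclicity, based on periodic vectors, and apply them to odometers. See also [BDDD, DGV].
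* **Shadowing.** It is characterized for weighted shifts in [BeM], and for dissipative systems of bounded distortion in [DDM1]. The latter criterion fails without bounded distortion [BDM, §6]. Sufficient conditions for general weighted composition operators are given in [BB, §10]. Pituk [Pi] proved that shadowing implies generalized hyperbolicity on separable Hilbert spaces, but not on all Banach spaces.

### 1.2. New results

Consider the following condition, in which $T$ acts on complex $L^p(\mu)$ even if the original scalars are real.

> **(E)** The eigenvectors of $T$ with eigenvalues of modulus one span a dense subspace of $L^p(\mu;\mathbb C)$.

The first theorem assumes no invertibility, dissipativity or distortion bound.

**Theorem A.** *Let $L^p(\mu)$ be separable. The following are equivalent.*

* *(a) $T$ is reiteratively hypercyclic.*
* *(b) $T$ is $\mathcal U$-frequently hypercyclic.*
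* *(c) $T$ is frequently hypercyclic.*
* *(d) $T$ has an ergodic invariant Borel probability measure with full support.*
* *(e) $T$ is hypercyclic and satisfies (E).*
* *(f) $T$ satisfies (E) and $f$ has no acip.*

*The measure in (d) can be chosen to have a finite $p$-th moment and to make $T$ a factor of a compact group rotation.*

For general operators, even on Hilbert space, (a)–(d) are pairwise inequivalent and (e) does not imply (b) [Me1, GMM].

**Corollary 1.** *Let $L^p(\mu)$ be separable.*

1. *$T$ is chaotic if and only if its periodic vectors are dense and $f$ has no acip. Every chaotic weighted composition operator is frequently hypercyclic.*
2. *If $T$ is frequently hypercyclic, so is $T\oplus T$, and so is $T^{-1}$ when it exists.*

For general operators, chaos does not imply frequent hypercyclicity [Me1], and frequent hypercyclicity does not pass to inverses [Me2].

**Corollary 2.** *Let $f$ be a rotation of a compact metrizable abelian group, and let $\mu$ be a finite Borel measure for which $T_f$ is bounded. Then $T_f$ is frequently hypercyclic if and only if it is hypercyclic. If $f$ is minimal, this happens exactly when $\mu$ is singular with respect to Haar measure.*

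*In particular, let $f$ be the odometer on $\prod_i\{0,\dots,m_i-1\}$, and let $\mu=\bigotimes_i\mu_i$ be a product probability with all $\mu_i(j)>0$ and $T_f$ bounded. Then hypercyclicity, chaos and frequent hypercyclicity of $T_f$ are all equivalent to*
$$\prod_{i}\ \sum_{j=0}^{m_i-1}\sqrt{\mu_i(j)/m_i}=0.$$

To extend Theorem M, we replace the single shift $B_W$ by one shift for each orbit. Call the system *bijective* if $f$ is a bijection, $f^{-1}$ is measurable and nonsingular, and $w\ne0$ a.e. Then $T$ is a bijection of the space of measurable functions modulo null sets, and
$$T^n(h\varphi)=(h\circ f^n)\,T^n\varphi\qquad(n\in\mathbb Z).$$
Put $\rho_n=|T^n1|^{-p}\,d(\mu\circ f^n)/d\mu$. For $T_f$ this is just $d(\mu\circ f^n)/d\mu$. By change of variables and the chain rule,
$$\int|T^{-n}\varphi|^p\,d\mu=\int|\varphi|^p\rho_n\,d\mu,\qquad \rho_{n+k}=\rho_n\cdot(\rho_k\circ f^n). \tag{1}$$
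Also $0<\rho_n<\infty$, $\rho_0=1$ and $\rho_{-1}\le\|T\|^p$. After discarding an invariant null set, these pointwise relations hold everywhere.

The *orbit shift* $B_x$ is the bounded operator on $\ell^p(\mathbb Z)$ given by
$$B_xe_k=\big(\rho_{k-1}(x)/\rho_k(x)\big)^{1/p}e_{k-1}.$$
It is itself the operator of a bijective dissipative system on $\mathbb Z$. Its $n$-th density in the sense of (1) is
$$k\longmapsto \rho_{k+n}(x)/\rho_k(x)=\rho_n(f^kx). \tag{2}$$

**Theorem B.** *Let the system be bijective and dissipative, with $L^p(\mu)$ separable. The following are equivalent.*

* *(a) $T$ satisfies the conditions of Theorem A.*
* *(b) $T$ is chaotic.*
* *(c) $\sum_{n\in\mathbb Z}\rho_n<\infty$ a.e.*
* *(d) $B_x$ is frequently hypercyclic (equivalently, chaotic) for a.e. $x$.*

The new implication is (a)$\Rightarrow$(c). It shows that the Darji–Pires theorem holds without bounded distortion.

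**Theorem C.** *Let the system be bijective, not necessarily dissipative, with $T^{-1}$ bounded. The following are equivalent.*

* *(a) $T$ has shadowing.*
* *(b) There is $N\ge1$ such that $\min(\rho_N,\rho_{-N})\le\frac12$ a.e.*
* *(c) Modulo null sets, there are a measurable partition $X=X_s\sqcup X_u$ with $f^{-1}X_s\subset X_s$ and $fX_u\subset X_u$, and constants $C>0$ and $0<t<1$, such that $\rho_{-n}\le Ct^n$ on $X_s$ and $\rho_n\le Ct^n$ on $X_u$ for all $n\ge0$.*
* *(d) $T$ is generalized hyperbolic.*
* *(e) There is $K$ such that $B_x$ has shadowing with constant $K$ for a.e. $x$.*

Section 6 shows that, under bounded distortion, Theorems B and C reduce to the corresponding parts of Theorem M. It also shows that $B_W$ cannot replace the orbit shifts in general, and that Theorem B needs dissipativity.

**Sources of ideas.** The proof of Theorem A uses two theorems of Grivaux and López-Martínez, stated below. Encoding a transformation by its eigenfunctions goes back to Halmos and von Neumann; see [AN] for the nonsingular setting. Building ergodic measures from invariant measures concentrated near $0$ is an idea of [GM, GMM]. Decompositions like the one in Theorem C(c) are familiar from the spectral theory of weighted composition operators; see for example [Ki]. Our proof of Theorem C is direct and does not use that theory.

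## 2. From recurrence to eigenvectors

In Sections 2–4, $L^p(\mu)$ is separable.

**Theorem GL** ([GL, Theorems 1.3(b) and 1.7(b)]). *Let $R$ be a bounded operator on a separable infinite-dimensional Hilbert space $H$.*

1. *Let $H$ be real or complex. Suppose that a dense set of vectors return to each of their neighbourhoods along a set of times of positive upper Banach density. Then $R$ has an invariant Borel probability with full support.*
2. *Let $H$ be complex. If $R$ has an invariant Borel probability $m$ with full support and $\int\|h\|^2\,dm(h)<\infty$, then the unimodular eigenvectors of $R$ span a dense subspace.*

Call $r\in L^p(\mu)$ an *invariant modulus* if $r>0$ a.e. and $|w|\cdot(r\circ f)=r$ a.e. If such an $r$ exists, then $w\ne0$ a.e., and we put
$$\nu=r^p\mu,\qquad \theta=w/|w|,\qquad S\psi=\theta\cdot(\psi\circ f). \tag{3}$$
The measure $\nu$ is finite and equivalent to $\mu$. The map $\psi\mapsto r\psi$ is an isometry of $L^p(\nu)$ onto $L^p(\mu)$, and $T(r\psi)=r\,S\psi$. Thus $T$ is isometrically conjugate to $S$. Moreover,
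$$\nu(f^{-1}A)=\|S\chi_A\|_{L^p(\nu)}^p\le\|T\|^p\,\nu(A),$$
so $S$ is bounded on every $L^q(\nu)$.

**Lemma 3.** *If $T$ has an invariant Borel probability $m$ with full support, then $T$ has an invariant modulus.*

*Proof.* Choose a jointly measurable scalar function $F$ on $L^p(\mu)\times X$ such that $F(\varphi,\cdot)=\varphi$ a.e. for each $\varphi$. To construct it, use separability to choose countably valued Borel maps $s_j$ with $\|s_j(\varphi)-\varphi\|\le2^{-j}$, and fix representatives of their values. Let $F(\varphi,x)=\lim_j s_j(\varphi)(x)$ where this limit exists, and $0$ elsewhere.

By Fubini's theorem, for a.e. $x$ we have $F(T\varphi,x)=w(x)F(\varphi,fx)$ for $m$-a.e. $\varphi$. Since $m$ is invariant, for a.e. $x$,
$$|F(\cdot,x)|\ \text{ and }\ |w(x)|\,|F(\cdot,fx)|\ \text{ have the same law under } m. \tag{4}$$
For $k\ge1$ define the quantile
$$q_k(x)=\max\big\{t\ge0:\ m\{\varphi:|F(\varphi,x)|\ge t\}\ge1/k\big\}.$$
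The maximum exists because the tail probability is nonincreasing and left continuous in $t$, equals $1$ at $t=0$, and tends to $0$. The function $q_k$ is measurable, since
$$\{q_k\ge t\}=\{x:m\{|F(\cdot,x)|\ge t\}\ge 1/k\}.$$
By (4), $q_k=|w|\cdot(q_k\circ f)$ a.e.

Choose a ball $D=\{\|\varphi\|\le R\}$ with $m(D)>1-\frac1{2k}$. For each $x$, the set of $\varphi\in D$ with $|F(\varphi,x)|\ge q_k(x)$ has measure at least $\frac1{2k}$. Hence
$$R^p\ge\int_D\|\varphi\|^p\,dm=\int_X\int_D|F(\varphi,x)|^p\,dm(\varphi)\,d\mu(x)\ge\frac1{2k}\int_Xq_k^p\,d\mu .$$
So $q_k\in L^p(\mu)$.

Let $Y=\bigcap_k\{q_k=0\}$. For $x\in Y$ we have $F(\cdot,x)=0$ $m$-a.e. By Fubini's theorem, $m$ is carried by the closed subspace of functions vanishing on $Y$. Since $m$ has full support, $\mu(Y)=0$. Therefore
$$r=\sum_k\frac{2^{-k}q_k}{1+\|q_k\|}$$
is an invariant modulus. ∎

**Proposition 4.** *If $T$ is reiteratively hypercyclic, then (E) holds.*

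*Proof.* The space is infinite-dimensional, since $T$ is hypercyclic.

*Step 1: an invariant measure.* Let $M(z)=z|z|^{p/2-1}$, with $M(0)=0$. The Mazur map $\varphi\mapsto M\circ\varphi$ is a homeomorphism of $L^p(\mu)$ onto $L^2(\mu)$. Indeed, continuity in each direction follows by passing to dominated, a.e. convergent subsequences. As $M$ is multiplicative, this map conjugates $T$ to
$$\widetilde T\psi=M(w)\cdot(\psi\circ f).$$
So $\widetilde T$ is a bounded, reiteratively hypercyclic linear operator on a separable Hilbert space.

The orbit of a reiteratively hypercyclic vector is a dense set of vectors as in Theorem GL(1). Hence $\widetilde T$, and therefore $T$, has an invariant probability with full support. If the scalars are real, the product of this measure with itself is such a measure on $L^p(\mu;\mathbb C)$.

From now on the scalars are complex. By Lemma 3 and (3), we may replace $T$ by $S$ on $L^p(\nu)$. Let $m$ be an $S$-invariant probability on $L^p(\nu)$ with full support.

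*Step 2: eigenvectors in $L^2(\nu)$.* Let $\tau_k(z)=z\min(1,k/|z|)$, with $\tau_k(0)=0$. This function is bounded and Lipschitz, and $\nu$ is finite. So $\psi\mapsto\tau_k(\psi)$ is continuous from $L^q(\nu)$ to $L^{q'}(\nu)$ for all $1\le q,q'<\infty$. It commutes with $S$ because $|\theta|=1$.

Let $m_k$ be the image of $m$ in $L^2(\nu)$ under $\tau_k$. It is $S$-invariant, and its second moment is at most $k^2\nu(X)$. Its support contains every $\psi$ with $|\psi|\le k$, because $\tau_k(\psi)=\psi$ and $m$ has full support. Thus $\sum_{k\ge1}2^{-k}m_k$ satisfies the hypotheses of Theorem GL(2), and the unimodular eigenvectors of $S$ span a dense subspace of $L^2(\nu)$.

If $Su=\lambda u$ with $|\lambda|=1$, then $S\tau_k(u)=\lambda\tau_k(u)$, and $\tau_k(u)\to u$ in $L^2(\nu)$. So the span $\mathcal M$ of the *bounded* unimodular eigenvectors is dense in $L^2(\nu)$.

*Step 3: density in $L^p(\nu)$.* Since $|\theta|=1$,
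$$S(u_1\overline{u_2}u_3)=Su_1\,\overline{Su_2}\,Su_3 .$$
Hence $\mathcal M$ is closed under such triple products. In particular, $\psi P(|\psi|^2)\in\mathcal M$ for every $\psi\in\mathcal M$ and every polynomial $P$. By the Weierstrass theorem, $\tau_k(\psi)$ is a uniform limit of elements of $\mathcal M$.

Given $h$ with $|h|\le k$, choose $\psi_n\in\mathcal M$ converging to $h$ in $L^2(\nu)$. Then $\tau_k(\psi_n)\to h$ in $L^p(\nu)$. So the closure of $\mathcal M$ in $L^p(\nu)$ contains all bounded functions, and is therefore the whole space. ∎

## 3. From eigenvectors to an ergodic measure

Assume (E). Choose $u_1,u_2,\dots$ with dense span in $L^p(\mu;\mathbb C)$ such that
$$Tu_j=\lambda_ju_j,\qquad|\lambda_j|=1,\qquad\sum_j\|u_j\|<\infty .$$
Then $r=\sum_j|u_j|$ is an invariant modulus; it is positive a.e. because the span is dense. Define $\nu$, $\theta$ and $S$ by (3), and put $v_j=u_j/r$. The $v_j$ span a dense subspace of $L^p(\nu;\mathbb C)$ and satisfy $Sv_j=\lambda_jv_j$. We choose representatives with $|v_j|\le1$ everywhere.

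**Lemma 5.** *If (E) holds and $T$ is hypercyclic, then $f$ has no acip.*

*Proof.* Suppose that $\kappa$ is an acip, and set
$$I(\varphi)=\int\min(1,|\varphi|/r)\,d\kappa .$$
The function $I$ is continuous on $L^p(\mu)$, by dominated convergence along subsequences. Since $|T\varphi|/r=(|\varphi|/r)\circ f$, we have $I\circ T=I$. A dense orbit forces $I$ to be constant. But $I(0)=0$ and $I(r)=1$. ∎

**Lemma 6.** *Let $R$ be a measurable self-map of a measurable space. Let $\sigma$ and $\eta$ be finite measures with $R_*\sigma\ll\sigma$ and $R_*\eta=\eta$. Then the absolutely continuous part $\alpha$ of $\eta$ with respect to $\sigma$ is $R$-invariant.*

*Proof.* Choose a $\sigma$-null set $Y$ such that $\alpha(C)=\eta(C\setminus Y)$ for all measurable $C$. We have $R_*\alpha\ll R_*\sigma\ll\sigma$ and $R_*\alpha\le\eta$. Hence
$$R_*\alpha(C)=R_*\alpha(C\setminus Y)\le\eta(C\setminus Y)=\alpha(C).$$
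The two measures have the same total mass, so they are equal. ∎

**Proposition 7.** *Suppose that (E) holds and $f$ has no acip. Then $T$ has an invariant probability with full support and finite $p$-th moment, for which it is a factor of an ergodic compact group rotation.*

*Proof.* We work with $S$ on $L^p(\nu)$, at first with complex scalars. Let $\mathbb T$ be the unit circle and $\overline{\mathbb D}$ the closed unit disc.

Let $G$ be the closed subgroup of $\mathbb T^{\mathbb N}$ generated by $g=(\lambda_j)_j$. Write $e$ for its identity and $d\gamma$ for its Haar probability. Rotation by $g$ is ergodic on $G$. The group $G$ acts continuously on the compact metrizable space $Z=\overline{\mathbb D}^{\,\mathbb N\times\mathbb N}$ by
$$(\gamma\cdot z)_{ij}=\gamma_i\overline{\gamma_j}\,z_{ij}.$$
Define $\Phi:X\to Z$ by $\Phi_{ij}=v_i\overline{v_j}$. The factor $\theta$ cancels in these products, so
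$$\Phi\circ f=g\cdot\Phi\quad\text{a.e.} \tag{5}$$

*Step 1: every $A\in\mathcal B$ agrees, up to a null set, with $\Phi^{-1}C$ for some Borel set $C\subset Z$.*

If $\psi=\sum a_jv_j$ is a finite sum, then $|\psi|^2=\sum a_i\overline{a_j}\,\Phi_{ij}$ is a Borel function of $\Phi$. By density, $\chi_A$ is an a.e. limit of such functions $|\psi|^2$. This proves the claim.

*Step 2: the finite measures $\sigma=\Phi_*\nu$ and $\overline\sigma=\int_G\gamma_*\sigma\,d\gamma$ are mutually singular.*

The measure $\overline\sigma$ is $g$-invariant. By (5), $g_*\sigma=\Phi_*f_*\nu\ll\sigma$. By Lemma 6, the absolutely continuous part $\alpha=h\sigma$ of $\overline\sigma$ is $g$-invariant.

Put $\kappa=(h\circ\Phi)\,\nu$, so that $\Phi_*\kappa=\alpha$. Let $A$ and $C$ be as in Step 1. By nonsingularity and (5), $f^{-1}A=\Phi^{-1}(g^{-1}C)$ up to a null set. Therefore
$$\kappa(f^{-1}A)=\alpha(g^{-1}C)=\alpha(C)=\kappa(A).$$
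So $\kappa$ is a finite invariant measure with $\kappa\ll\mu$. As there is no acip, $\kappa=0$, and hence $\alpha=0$.

By inner regularity and Urysohn's lemma, it follows that for every $\varepsilon>0$ there is a continuous $b:Z\to[0,1]$ with
$$\int(1-b)\,d\sigma<\varepsilon,\qquad\int b\,d\overline\sigma<\varepsilon. \tag{6}$$

*Step 3: equivariant maps.* Let $\mathcal E_0$ be the vector space of continuous maps $F:G\to L^p(\nu)$ such that
$$F(g\gamma)=SF(\gamma)\ \text{ for all }\gamma,\qquad\sup_\gamma\|F(\gamma)\|_\infty<\infty .$$
Let $\mathcal E$ be its closure in the Bochner space $L^p(G;L^p(\nu))$. Every $F\in\mathcal E$ satisfies $F(g\gamma)=SF(\gamma)$ for a.e. $\gamma$. We use two ways of producing elements of $\mathcal E_0$.

* For a finite sum $y=\sum a_jv_j$, the map $F_y(\gamma)=\sum a_j\gamma_jv_j$ lies in $\mathcal E_0$, and $F_y(e)=y$.
* For $b\in C(Z)$ and $F\in\mathcal E_0$, the map $(bF)(\gamma)=b(\gamma\cdot\Phi)\,F(\gamma)$ lies in $\mathcal E_0$. Indeed, $\gamma\mapsto b(\gamma\cdot\Phi)$ is continuous into $L^\infty(\nu)$ by uniform continuity. By (5),
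$$S\big((bF)(\gamma)\big)=b(g\gamma\cdot\Phi)\,SF(\gamma)=(bF)(g\gamma).$$

*Step 4: a Baire category argument.* For a nonempty open set $U\subset L^p(\nu)$, let $\mathcal O_U$ be the set of $F\in\mathcal E$ such that $F^{-1}(U)$ has positive Haar measure. Its complement consists of the maps that take values a.e. in the closed set $L^p(\nu)\setminus U$. This complement is closed, as one sees from a.e. convergent subsequences. So $\mathcal O_U$ is open.

We show that $\mathcal O_U$ is dense. Fix $F\in\mathcal E_0$ and a finite sum $y=\sum a_jv_j\in U$. Put $D=F_y-F$ and $C=\sup_\gamma\|D(\gamma)\|_\infty$. With $b$ as in (6), let
$$F'=F+bD\in\mathcal E_0.$$
Since $b^p\le b$,
$$\int_G\|F'(\gamma)-F(\gamma)\|^p\,d\gamma\le C^p\int_G\int_X b(\gamma\cdot\Phi)\,d\nu\,d\gamma=C^p\int b\,d\overline\sigma\le C^p\varepsilon .$$
On the other hand, $y-F'(e)=(1-b\circ\Phi)\,D(e)$. Hence
$$\|y-F'(e)\|^p\le C^p\int(1-b)\,d\sigma\le C^p\varepsilon .$$
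The constant $C$ does not depend on $\varepsilon$. So for small $\varepsilon$ we have $F'(e)\in U$, and $F'$ is as close to $F$ as we wish. By continuity, $(F')^{-1}(U)$ is a nonempty open subset of $G$, and thus has positive Haar measure. So $F'\in\mathcal O_U$, which proves density.

By Baire's theorem, some $F\in\mathcal E$ belongs to $\mathcal O_U$ for every $U$ in a countable base. The image of Haar measure under $F$ has full support and finite $p$-th moment. It is $S$-invariant, and $F$ is a factor map from the rotation by $g$.

If the scalars are real, then $\theta$ is real. The map $\psi\mapsto\operatorname{Re}\psi$ is then a continuous surjection onto $L^p(\nu;\mathbb R)$ that commutes with $S$, and we use $\operatorname{Re}F$ in place of $F$. ∎

**Proof of Theorem A.** Birkhoff's ergodic theorem, applied to a countable base of open sets, gives (d)$\Rightarrow$(c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Proposition 4 gives (a)$\Rightarrow$(e), and Lemma 5 gives (e)$\Rightarrow$(f). Since factors of ergodic systems are ergodic, Proposition 7 gives (f)$\Rightarrow$(d) and the last assertion. ∎

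**Proof of Corollary 1.** A periodic vector is a sum of complex eigenvectors whose eigenvalues are roots of unity. So density of periodic vectors implies (E), and part 1 follows from Theorem A.

For part 2, $T\oplus T$ is a weighted composition operator over two disjoint copies of $X$, and it inherits condition (f). If $T$ is invertible, an ergodic measure for $T$ is also ergodic for $T^{-1}$, and Birkhoff's theorem applies. ∎

**Proof of Corollary 2.** The characters are unimodular eigenvectors of $T_f$. Their span is uniformly dense in the continuous functions, and hence dense in $L^p(\mu;\mathbb C)$. So (E) holds, and the first assertion follows from Theorem A.

If $f$ is minimal, Haar measure is its only invariant probability. By Lemma 6, the absolutely continuous part of Haar measure with respect to $\mu$ is invariant. So an acip exists if and only if this part is nonzero, that is, if and only if the two measures are not mutually singular.

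An odometer is a minimal rotation whose Haar measure is the product of the uniform measures. Indicators of cylinders are periodic, so hypercyclicity and chaos coincide. Kakutani's theorem [Ka] says that two product probabilities with equivalent factors are mutually singular exactly when the product of the Hellinger affinities of the factors is zero. This is the displayed condition. ∎

## 4. Proof of Theorem B

Let $X=\bigsqcup_nf^nW$.

**(a)$\Rightarrow$(c).** By Theorem A(d) and Lemma 3, there is an invariant modulus $r$. Then $|T^{-n}(r\chi_W)|=r\chi_{f^nW}$ for all $n\in\mathbb Z$. By (1),
$$\int_Wr^p\sum_n\rho_n\,d\mu=\sum_n\int_{f^nW}r^p\,d\mu=\|r\|^p<\infty .$$
So $\sum_n\rho_n<\infty$ a.e. on $W$. Since $\sum_n\rho_n(f^kx)=\rho_k(x)^{-1}\sum_n\rho_n(x)$, the same holds a.e. on $X$.

**(c)$\Rightarrow$(b).** For $T_f$ this is essentially in [DP]. Let $E$ be a set of finite measure, contained in some $f^kW$, on which $\sum_n\rho_n$ is bounded. The indicators of such sets span a dense subspace.

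For $d\ge1$, the terms of $\varphi_d=\sum_{n\in\mathbb Z}T^{nd}\chi_E$ have disjoint supports. We have $T^d\varphi_d=\varphi_d$ and
$$\|\varphi_d-\chi_E\|^p=\int_E\sum_{n\ne0}\rho_{nd}\,d\mu\longrightarrow0\qquad(d\to\infty).$$
So the periodic vectors, which form a subspace, are dense. An invariant probability would give equal mass to all the sets $f^nW$, which is impossible. By Corollary 1, $T$ is chaotic.

**(b)$\Rightarrow$(a).** This is contained in Corollary 1.

**(c)$\Leftrightarrow$(d).** Apply the equivalence of (a), (b) and (c) to $B_x$, using (2). ∎

## 5. Proof of Theorem C

Put $L=\max(\|T\|,\|T^{-1}\|)^p\ge1$. By (1), we may assume that $L^{-|n|}\le\rho_n\le L^{|n|}$ everywhere.

**(a)$\Rightarrow$(b).** Let $K$ be a shadowing constant. Put $s_j=\rho_{-j}^{-1/p}$, so that $\|T^j\varphi\|=\|\varphi/s_j\|$. We claim that for every $n\ge1$,
$$\sum_{j=-n+1}^{n}s_j\le4K(s_n+s_{-n})\quad\text{a.e.} \tag{7}$$

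Fix $n$. Partition $X$ into countably many sets $E$ of finite measure, on each of which there are constants $a_j>0$ with $a_j\le s_j\le2a_j$ for $|j|\le n$. Fix one such $E$ of positive measure. For $|j|\le n$ and $y\in L^p(\mu)$ we have
$$\|a_jT^j\chi_E\|\le\|\chi_E\|,\qquad\|\chi_E\,T^{-j}y\|\le2a_j\|y\| .$$
The second inequality follows from $\|y\|=\|(T^{-j}y)/s_j\|$.

Let $z_{j-1}=a_jT^j\chi_E$ for $-n<j\le n$, and let all other $z_j$ be zero. Shadowing gives a sequence $(y_j)$ with $y_j=Ty_{j-1}+z_{j-1}$ and $\|y_j\|\le K\|\chi_E\|$. Applying $T^{-j}$ and summing over $-n<j\le n$ gives
$$T^{-n}y_n-T^ny_{-n}=\Big(\sum_{j=-n+1}^na_j\Big)\chi_E .$$
Multiply by $\chi_E$ and take norms. This yields
$$\sum_{j=-n+1}^na_j\le2K(a_n+a_{-n}),$$
which implies (7) on $E$.

Put $t_n=s_n+s_{-n}$. Since $s_0=1$, (7) gives $t_n\ge1/(4K)$ for all $n\ge1$. Using (7) again,
$$4K\,t_N\ge\sum_{n=1}^{N-1}t_n\ge\frac{N-1}{4K}.$$
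If $N\ge1+64K^2$, then $t_N\ge4$. Hence $\max(s_N,s_{-N})\ge2$ a.e., which implies (b). Note that $N$ depends only on $K$.

**(b)$\Rightarrow$(c).** Discard an invariant null set so that (b) holds everywhere. Let
$$A=\{\rho_{-N}\le\tfrac12\},\qquad A'=\{\rho_N\le\tfrac12\},$$
so that $X=A\cup A'$.

If $x\in A$, then $\rho_N(f^{-N}x)=1/\rho_{-N}(x)\ge2$. So $f^{-N}x\notin A'$, and hence $f^{-N}x\in A$. Thus $f^{-N}A\subset A$, and (1) gives $\rho_{-kN}\le2^{-k}$ on $A$ for $k\ge0$. Symmetrically, $\rho_{kN}\le2^{-k}$ on $A'$. It follows that for all $n\ge0$,
$$\rho_{-n}\le2L^N2^{-n/N}\ \text{ on }A,\qquad\rho_n\le2L^N2^{-n/N}\ \text{ on }A'.$$

Set
$$X_s=\bigcup_{j=0}^{N-1}f^{-j}A,\qquad X_u=X\setminus X_s\subset A'.$$
Since $f^{-N}A\subset A$, we have $f^{-1}X_s\subset X_s$, and therefore $fX_u\subset X_u$. If $x\in f^{-j}A$ with $0\le j<N$, then
$$\rho_{-n}(x)=\rho_j(x)\,\rho_{-n-j}(f^jx)\le2L^{2N}2^{-n/N}.$$
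So (c) holds with $C=2L^{2N}$ and $t=2^{-1/N}$.

**(c)$\Rightarrow$(d).** Take $E_s=L^p(X_s)$ and $E_u=L^p(X_u)$. Then $TE_s\subset E_s$ and $T^{-1}E_u\subset E_u$. By (1), both $\|T^n|_{E_s}\|^p$ and $\|T^{-n}|_{E_u}\|^p$ are at most $Ct^n$.

**(d)$\Rightarrow$(a).** This is known [BCDMP], but we need the constant. Let $P_s$ and $P_u$ be the projections of the splitting. The sequence
$$y_n=\sum_{k\ge0}T^kP_sz_{n-1-k}-\sum_{k\ge1}T^{-k}P_uz_{n-1+k}$$
satisfies $y_{n+1}=Ty_n+z_n$, and both series converge geometrically. This proves shadowing. For the splitting obtained from (b), the constant can be taken to be $2C^{1/p}/(1-t^{1/p})$, which depends only on $N$, $L$ and $p$.

**(b)$\Leftrightarrow$(e).** By (2), $\|B_x^{\pm1}\|^p\le L$. Also, $T$ satisfies (b) with a given $N$ if and only if almost every $B_x$ does. Apply the implications already proved to $B_x$. They show that $N$ can be chosen in terms of $K$ alone, and $K$ in terms of $N$, $L$ and $p$ alone. This gives the equivalence. ∎

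## 6. Relation to Theorem M, and sharpness

Suppose that $T_f$ is invertible, dissipative and of bounded distortion. Then there is $D\ge1$ such that $D^{-1}c_k\le\rho_k(x)\le Dc_k$ for all $k$ and a.e. $x\in W$. Let $\Delta_x$ be the diagonal operator with entries $(\rho_k(x)/c_k)^{1/p}$. Then
$$B_x=\Delta_xB_W\Delta_x^{-1},\qquad\|\Delta_x^{\pm1}\|\le D^{1/p}.$$
Moreover, $B_{f^kx}$ is conjugate to $B_x$ by a translation of $\mathbb Z$. So almost all orbit shifts are similar to $B_W$, with uniform bounds. Theorems B(d) and C(e) then become the statements of Theorem M on chaos, frequent hypercyclicity and shadowing.

**Example 8 (the single shift $B_W$ does not suffice).** Related examples for mixing and for shadowing appear in [GG] and [BDM]. Let
$$X=\{1,2,\dots\}\times\mathbb Z,\qquad f(i,n)=(i,n+1),\qquad\mu\{(i,n)\}=2^{-|n-i|}.$$
Let $W=\{(i,0):i\ge1\}$, so that $\mu(W)=1$. At every point, $\sum_n\rho_n<\infty$ and $\min(\rho_1,\rho_{-1})=\frac12$. So $T_f$ is chaotic, is frequently hypercyclic, and has shadowing.

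However, $c_n=\sum_{i\ge1}2^{-|n-i|}\to3$ as $n\to+\infty$. Hence $\sum_nc_n=\infty$, and $c_{k\pm N}/c_k\to1$ as $k\to+\infty$ for every $N$. By Theorems B and C, $B_W$ has none of the three properties.

**Example 9 (Theorem B needs dissipativity).** We construct an invertible $T_f$ that is frequently hypercyclic but not chaotic, and for which almost no orbit shift is frequently hypercyclic.

Let $\mathbb Z_3$ be the group of $3$-adic integers. Let $\beta$ be the measure under which the digits are independent with law $(\frac14,\frac12,\frac14)$. Put $R\psi(x)=\psi(x+1)$ on $L^p(\beta)$.

Outside a countable set, adding $3^n$ replaces one block of digits $2\cdots2\,j$, where $j\in\{0,1\}$, by $0\cdots0\,(j+1)$. The digits $0$ and $2$ have equal mass, so the Radon–Nikodym derivative of this translation is $2$ or $\frac12$. Hence $\|R^{\pm3^n}\|^p\le2$. Since $R^{3^n}$ fixes every function of the first $n$ digits, $R^{3^n}\to I$ strongly.

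Choose $a\in\mathbb T$ that is not a root of unity, and set
$$X=\mathbb T\times\mathbb Z_3,\qquad\mu=\mathrm{Leb}\otimes\beta,\qquad f(z,x)=(az,x+1).$$
This rotation is minimal, because no nontrivial character equals $1$ at $(a,1)$. By the law of large numbers, $\mu$ is singular with respect to Haar measure. So $T_f$ is invertible and, by Corollary 2, frequently hypercyclic.

On the other hand, $\rho_{3^n}\ge\frac12$ for all $n$, so $\sum_n\rho_n=\infty$ a.e. By Theorem B applied to the orbit shifts, almost none of them is frequently hypercyclic.

Finally, suppose that $T_f^d\varphi=\varphi$ with $d\ge1$. The Fourier coefficients $\varphi_k\in L^p(\beta;\mathbb C)$ of $\varphi$ in the variable $z$ satisfy
$$a^{kd3^n}R^{d3^n}\varphi_k=\varphi_k\qquad(n\ge0).$$
If $\varphi_k\ne0$, it follows that $\zeta_n=a^{kd3^n}\to1$. Since $\zeta_{n+1}=\zeta_n^3$, we have $|\zeta_{n+1}-1|\ge2|\zeta_n-1|$ for large $n$. So $\zeta_n=1$ for large $n$, which forces $k=0$. Every periodic vector is therefore independent of $z$, and $T_f$ is not chaotic.
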